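\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{\textbf{Collision-Free Staged Self-Assembly:}\\
Arbitrary Shapes in 2D and 3D at the Optimal Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Staged self-assembly builds any polyomino from $O(1)$ glues in polylogarithmically many stages at constant scale, provided that supertiles may pass through one another on their way to attaching. We determine what happens when they may not. In dimension $d\in\{2,3\}$, the worst-case number of stages for an $n$-cell shape at scale $c$ is $n/2^{\Theta(c^d)}$, as long as $c^d$ is below a small multiple of $\log n$. The lower bound holds for any number of bins and any temperature, even if supertiles may rotate as they move. It is witnessed by a periodic path that takes only $O(\log n)$ stages when collisions are ignored. The upper bound builds every polyomino and every polycube at temperature~$2$, or with full connectivity at a larger constant temperature, and it reaches $O(\log n)$ stages at scale $O((\log n)^{1/d})$. Thus scale $\Theta(\sqrt{\log n})$ in the plane, and $\Theta(\sqrt[3]{\log n})$ in space, is necessary and sufficient for fast collision-free manufacture of arbitrary shapes.
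\end{abstract}

\section{Introduction}

In \emph{tile self-assembly} \cite{Win}, small parts float in solution and stick together along matching glues. Designing a new glue is expensive. The \emph{staged} model of Demaine, Demaine, Fekete, Ishaque, Rafalin, Schweller, and Souvaine \cite{DDF} therefore fixes a constant set of glues and moves the description of the target into a schedule for mixing test tubes, called \emph{bins}. The main cost is the number of rounds of mixing, called \emph{stages}.

The model lets two supertiles attach whenever they fit together. It does not ask whether they can reach that position. For flat shapes one can imagine lifting a piece out of the plane, but solid shapes have no spare dimension. Demaine et al.\ singled out this issue. They called a construction \emph{planar} (in 3D, \emph{spatial}) if it survives the requirement that supertiles travel along obstacle-free paths, and they gave planar constructions for lines, squares, and monotone shapes. Their constructions for general shapes are not planar. Later work achieved polylogarithmically many stages, constant scale, and full connectivity for all polyominoes \cite{DFSS}, again without planarity. To our knowledge, no fast planar or spatial construction for general shapes was known, and neither was any obstruction to one.

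\paragraph{Our results.}
We say \emph{collision-free} for planar or spatial. Throughout, $d\in\{2,3\}$ is the dimension, $n$ is the number of cells in the unscaled shape, and $c$ is the scale factor.

First, collisions can make staged assembly exponentially slower. We construct a periodic path for which every collision-free system with $t$ tile types needs $n/(t+1)^{O(c^d)}$ stages (Section~\ref{sec:periodic}). With constant $t$ and $c$ this is $\Omega(n)$, whereas $O(\log n)$ stages suffice if collisions are ignored. A decorated version of the path obeys the same bound against systems that deliberately use collisions to suppress unwanted attachments (Section~\ref{sec:weak}). At temperature~$1$, if every possible attachment must be collision-free, then $\Omega(n)$ stages are needed at \emph{every} scale and with \emph{any} tile set (Section~\ref{sec:temp1}).

Second, at temperature~$2$ the trade-off can be attained. One constant tile set builds every shape in $O(c^d+n/2^{\varepsilon c^d})$ stages, and every attachment that can occur is realized by axis-parallel sliding (Section~\ref{sec:general}). Holes, cavities, and knots in the shape are all allowed. Together these bounds locate the scale at which fast collision-free assembly becomes possible; see Table~\ref{tab} and Corollary~\ref{cor:main}. The results are asymptotic. Our constants are large, including the temperature needed for full connectivity.

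\begin{table}[h]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|c|c|c|c|c|c}
\textbf{Shapes, $O(1)$ tile types} & $d$ & \textbf{Stages} & $\tau$ & \textbf{Scale} & \textbf{Conn.} & \textbf{Coll.-free}\\\hline
Monotone \cite{DDF} & 2 & $O(\log n)$ & 1 & 1 & full & yes\\
Arbitrary \cite{DFSS} & 2 & $O(\log^2 n)$ & 2 & 3 & full & no\\
Arbitrary \cite{DFSS} & 2 & $O(\log^2 n)$ & 1 & 6 & full & no\\\hline
Arbitrary (\S\ref{sec:doubled}) & 2, 3 & $O(n)$ & 1 & 2 & partial & strictly\\
Arbitrary (\S\ref{sec:general}) & 2, 3 & $O(c^d+n/2^{\varepsilon c^d})$ & 2 & $c$ & partial & strictly\\
Arbitrary (\S\ref{sec:general}) & 2, 3 & $O(\log n)$ & $O(1)$ & $O((\log n)^{1/d})$ & full & strictly\\\hline
Lower bound (\S\ref{sec:periodic}, \S\ref{sec:weak}) & 2, 3 & $n/2^{O(c^d)}$ & any & $c$ & any & even weakly\\
Lower bound (\S\ref{sec:temp1}) & 2, 3 & $\Omega(n)$ & 1 & any & any & strictly
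\end{tabular}
\caption{Previous and new bounds. The new constructions use $O(n)$ bins, and those of \S\ref{sec:general} take $c$ to be a multiple of $96$. The lower bounds allow any number of bins. The grades of collision-freeness are defined in Section~\ref{sec:model}.}
\label{tab}
\end{table}

\paragraph{Related work.}
The closest papers are \cite{DDF,DFSS}. Chalk et al.\ \cite{Chalk} give nearly tight stage bounds in terms of Kolmogorov complexity, with unbounded scale and no restriction on motion. Such restrictions have been studied for one-stage systems \cite{FPSS,HKPS}, for adding one particle at a time \cite{KRSS,FD}, and for subassemblies moved by external forces \cite{SMHBF}. In assembly planning, it is known that some objects cannot be taken apart with two hands \cite{SS}, and that splitting an object into two connected, separable parts is NP-hard \cite{AAGH}.

We borrow several ideas. Encoding an address in a pattern of teeth comes from the macro glues of \cite{DDF}, and Fu et al.\ \cite{FPSS} designed toothed tiles that slide together in the plane. Cannon et al.\ \cite{Cannon} use bricks and mortar with cooperative bonds to prevent premature two-handed attachments. One of our lower bounds adapts the window movie lemma of Meunier et al.\ \cite{MPSTWW}. The Hamiltonian cycle in a doubled shape is standard \cite{GR}, and tile-by-tile assembly at scale~$2$ appears in \cite{MSS}.

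\section{The Collision-Free Staged Assembly Model}\label{sec:model}

\paragraph{Tiles and supertiles.}
A \emph{shape} is a finite, face-connected set of unit cells of the $d$-dimensional grid. Replacing each cell of $S$ by a cube of side $c$ gives $S^c$. A \emph{tile} is a cell with a glue, possibly null, on each face. Equal glues on abutting faces bind with a nonnegative integer strength. A \emph{supertile} is a shape filled with tiles, considered up to translation. An \emph{attachment} is a placement of two supertiles, without overlap, in which the glues between them have total strength at least the \emph{temperature}~$\tau$. A supertile is \emph{fully connected} if all adjacent tiles bind with positive strength. Diameters are measured in the $\ell_\infty$ norm.

\paragraph{Bins and stages.}
A bin receives a set of \emph{input} supertiles in unlimited supply. Its \emph{producible} supertiles are those obtainable from the inputs by attachments. Its \emph{output} consists of the \emph{terminal} ones, which attach to no producible supertile. In a staged system, a bin receives chosen single tiles and the outputs of chosen bins of the preceding stage. The last stage has one bin, which all other bins feed directly or indirectly. The \emph{number of bins} is the maximum over the stages.

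The system \emph{assembles} $S$ if, in every bin, each producible supertile can grow into a terminal one, and the last output is nonempty and consists of supertiles of shape~$S$. In particular:
\begin{equation}\label{eq:embed}
\text{every supertile producible in any bin fits, after translation, inside } S.
\end{equation}
Our constructions have a single final supertile, but the lower bounds do not assume this.

\paragraph{Collisions.}
An attachment is \emph{feasible} if a continuous rigid motion carries one supertile arbitrarily far from the other while their interiors remain disjoint. It is \emph{sliding} if unit translations along the axes suffice. Fix any class of \emph{allowed} attachments, defined by the two shapes and their relative position, that contains all sliding attachments and only feasible ones. In the \emph{restricted} model only allowed attachments occur. Our results hold for every such class.

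Planarity is defined informally in \cite{DDF}, so we treat three readings, each stronger than the one before. A system for $S$ is
\begin{itemize}
\item \emph{weakly collision-free} if it assembles $S$ in the restricted model;
\item \emph{collision-free} if it assembles $S$ in both models and each bin has the same output in both;
\item \emph{strictly collision-free} if it assembles $S$ in the unrestricted model and every attachment between producible supertiles of a bin is allowed. This is the definition used in \cite{DFSS}.
\end{itemize}

\section{Assembly of Doubled Shapes}\label{sec:doubled}

We begin with a slow construction, which will later supply the parts for the fast one.

\begin{lemma}\label{lem:ham}
For every shape $S$, the cells of $S^2$ have a Hamiltonian cycle.
\end{lemma}
\begin{proof}
Take a Hamiltonian cycle of the $2^d$ cells of one doubled cell. We can reserve a different cycle edge in each facet. For $d=2$ this is clear. For $d=3$, each facet contains at least two cycle edges and each edge lies in two facets, so Hall's theorem applies. By symmetry, we can prescribe the reserved edge of one facet.

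Now add the doubled cells along a spanning tree of $S$. Choose the cycle of each new one so that the two reserved edges at the shared facet lie side by side. Replace these two edges by the two edges across the facet.
\end{proof}

Call the glues on the exposed faces of a shape \emph{inert} if no non-null glue occurs on two faces that point in opposite directions.

\begin{theorem}\label{thm:slow}
Let $P=S^2$, with prescribed inert glues on its exposed faces. At any fixed temperature, $P$ has a strictly collision-free assembly with $O(1)$ further glues, one bin, and $|P|$ stages. If $\tau\ge 2d-1$, it can be made fully connected.
\end{theorem}
\begin{proof}
Number the cells along a Hamiltonian path that ends at a cell with maximum first coordinate. Stage $i$ adds tile $i$. Between cells $i$ and $i+1$ put a \emph{chain} glue labeled by its direction, its strength, and the parity of $i$. For partial connectivity, chain glues have strength $\tau$ and all other internal glues are null.

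For full connectivity, each other internal face gets a glue of strength~$1$, labeled by the direction from the earlier cell to the later. Choose the chain strengths so that the bonds of each tile to earlier tiles sum to exactly $\tau$. This is possible because a tile has at most $2d-1$ earlier neighbors.

Apart from inert glues, the growing supertile exposes only glues directed to later cells, so it cannot bind to itself. Two copies of tile $i$ cannot attach, because its two chain glues differ in parity. Tile $i$ needs all of its bonds to earlier tiles, and only one face offers its chain glue. So it attaches exactly once, in the right place. It slides out through cells $i+1,i+2,\dots$ and then along the first axis.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Clasp Technique}

We want a shape in which any two long adjacent pieces are interlocked. The pieces may be much thinner than the scaled shape, so we argue about curves.

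A set \emph{$\epsilon$-follows} an arc if, for every subarc, it contains a curve that stays within $\ell_\infty$-distance $\epsilon$ of that subarc and whose ends are within $\epsilon$ of the subarc's ends. A \emph{clasp} with tolerance $\epsilon$ is a pair of disjoint axis-parallel polygonal arcs $\alpha,\beta$ with the following property. If $A$ $\epsilon$-follows $\alpha$ and $B$ $\epsilon$-follows $\beta$, then no rigid motion carries $B$ to infinity without meeting $A$. Prolonging the arcs, scaling, and reflecting all preserve clasps.

\begin{lemma}\label{lem:clasp}
Clasps exist for $d=2$ and for $d=3$.
\end{lemma}
\begin{proof}
Let $\epsilon=1/10$. In each case suppose that a separating motion exists.

\emph{The plane.} Let the arcs have vertices
\begin{align*}
\alpha&:\ (0,1),(20,1),(20,10),(40,10),(40,-10),(20,-10),(20,-1),(0,-1),\\
\beta&:\ (-1,0),(30,0),(30,8).
\end{align*}
Closing $\alpha$ along $x=0$ bounds a flask $F$ with a long neck. Take a curve in $A$ that follows $\alpha$, and close it by a segment $\sigma$ to get a loop $\gamma$. This loop is homotopic to $\partial F$ within the $\epsilon$-neighborhood of $\partial F$.

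Take a curve $\lambda$ in $B$ that follows the subarc $(22,0),(30,0),(30,8)$. It contains a point $p$ within $\epsilon$ of $(30,0)$, and it lies within Euclidean distance $9$ of $p$. Initially $\gamma$ winds around $\lambda$. While $p$ has $x\ge10$, the curve $\lambda$ meets neither $A$ nor $\sigma$. So $\gamma$ still winds around it, and it stays within $\epsilon$ of $F$. As $F$ is bounded, $p$ eventually reaches $x=10$. At the first such moment, $\lambda$ lies in $1<x<19$ and hence in the strip $|y|\le1.1$. But $\lambda$ contains the vertices of a triangle of width greater than $5$, a contradiction.

\emph{Space.} A \emph{stop} for a direction $u=\pm e_i$ consists of a segment $o+[-10,10]e_j$ of $\beta$ and a segment $o+u+[-10,10]e_k$ of $\alpha$, where $\{i,j,k\}=\{1,2,3\}$. Place six disjoint stops, one for each direction, within distance $100$ of each of the centers $0,\Lambda e_1,\Lambda e_2$. Here $\Lambda$ is a large constant. Join the segments into two disjoint arcs, which is always possible in space.

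Let the centers move with $B$, and stop the motion when some center $z$ is first displaced by $3$ in an axis direction $u$. Until then, the rotational part of the motion differs from the identity by $O(1/\Lambda)$. For large $\Lambda$, every point within distance $101$ of $z$ is therefore displaced as $z$ is, up to an error of $1$ in each coordinate.

Let $f(r)$ and $g_\theta(r')$ be curves in $A$ and $B$ that follow the stop for $u$ at $z$, where $\theta$ is time and $r,r',\theta\in[0,1]$. Consider $f(r)-g_\theta(r')$. Its $e_k$-coordinate has opposite signs on the faces $r=0$ and $r=1$ of the parameter cube, since lateral displacements are at most $4$. The same holds for its $e_j$-coordinate and $r'$. Its $u$-coordinate is positive at $\theta=0$ and negative at $\theta=1$. By the Poincar\'e--Miranda theorem \cite{Kulpa}, a continuous map $[0,1]^3\to\mathbb R^3$ with these sign conditions has a zero. This zero is a collision.
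\end{proof}

\paragraph{The chain.}
Put a small clasp above the $x$-axis and prolong its two arcs to \emph{feet} on the axis at $0$ and $3$. Put another below the axis, with feet at $2$ and $5$. Repeat both with period $4$, keeping all arcs disjoint. This is possible in the plane too, because both arcs of our clasp begin outside the flask.

Now walk along the axis. At each foot, detour to the end of the arc and return closely alongside it. We obtain a simple periodic curve $\Gamma$, which we take to be axis-parallel with rational vertices. The intervals $[4i+\frac12,4i+\frac52]$ and $[4i+\frac52,4i+\frac92]$ cover the axis, and each lies strictly between the feet of a clasp. Hence \emph{every point of $\Gamma$ has a nearby clasp with one arc before it and the other after it.}

Magnify $\Gamma$ by a constant so that its vertices are lattice points, nonconsecutive edges are at least $10$ apart, and the clasps have tolerance at least $3$. The cells centered on $\Gamma$ form an induced path. Let the \emph{chain} $C_m$ consist of $m$ consecutive periods, cut on the axis. For $w\in\{0,1\}^m$, let $C_{m,w}$ have one extra pendant cell in period $i$ whenever $w_i=1$, at a fixed place in the middle of an edge. These shapes have $n=\Theta(m)$ cells.

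\begin{lemma}\label{lem:locked}
There is a constant $L$ such that, for all $c,m,w$, no two disjoint adjacent shapes $A,B\subseteq C_{m,w}^c$ of diameter at least $Lc$ can be separated by a rigid motion.
\end{lemma}
\begin{proof}
Shrink everything by $c$. Project each cell onto the path cell that contains it, sending pendant cells to their neighbors. Since the path is induced, $A$ and $B$ project onto intervals of it, and these intervals overlap or abut at some point $p$. For large $L$, each interval contains three whole periods immediately before $p$ or immediately after $p$. If these lie on opposite sides of $p$, use a clasp that straddles $p$. Otherwise use any clasp on the common side. In both cases one interval contains $\alpha$ and the other contains $\beta$.

Given a subarc of its arc, $A$ contains a path of cells joining cells over the two ends. A minimal such path stays over the subarc. The curve through its cell centers lies in the interior of $A$, within distance $3$ of the subarc. The same holds for $B$, so the clasp property applies to the two interiors.
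\end{proof}

Call a supertile \emph{large} if its diameter is at least $Lc$, and \emph{small} otherwise. By \eqref{eq:embed} and Lemma~\ref{lem:locked}, a system for $C_{m,w}^c$ has no allowed attachment between two large producible supertiles.

\subsection{A Periodic Shape That Needs Many Stages}\label{sec:periodic}

\begin{theorem}\label{thm:periodic}
Every collision-free system with $t$ tile types that assembles $C_m^c$ has at least $m/(t+1)^{O(c^d)}$ stages, whatever its temperature and number of bins.
\end{theorem}
\begin{proof}
Fix a bin. An \emph{accretion} from a producible supertile $M$ is a sequence of attachments of small producible supertiles to $M$, in the unrestricted model. Every output of the bin arises by accretion from an input or from a supertile of diameter at most $2Lc$. To see this, take its assembly tree in the restricted model and descend into a large child for as long as there is one.

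We claim that accretion extends $M$ by at most $K=(t+1)^{O(c^d)}$ in each $x$-direction. By \eqref{eq:embed}, there is an accretion from $M$ that reaches farthest to the right. For each layer $x=k$ to the right of $M$, list in order the attached supertiles that meet this layer. Record each one's position relative to the layer, and the tiles adjacent to it when it attached. Call this record the \emph{movie} of the layer.

By \eqref{eq:embed}, cross-sections have size $O(c^{d-1})$. So the list has $O(c^{d-1})$ members, all lying in a box of $O(c^d)$ cells whose position relative to the layer is fixed. A movie is specified by $O(\log(t+1))$ bits per cell of the box and by the order of the list. Hence there are at most $K=(t+1)^{O(c^d)}$ movies.

If the claim fails, two layers $k<k'$ reached by the accretion have the same movie. Form a new accretion from three groups: the supertiles left of layer $k'$; those meeting layer $k'$; and those right of layer $k$, shifted right by $k'-k$. Interleave the groups so that each supertile follows the same number of listed supertiles as it did originally.

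Members of the first and third groups never touch each other. Each of them therefore finds its place empty and sees the same neighbors as before. A listed supertile sees its recorded neighbors on both sides, because the movies agree. So the new accretion is valid, and it reaches $k'-k$ farther to the right. This contradiction proves the claim.

After $s$ stages, all outputs thus have width at most $2Lc+1+2Ks$. The target has width at least $mc$, and $s\ge1$, which gives the bound.
\end{proof}

\begin{corollary}
Fix a scale $c$. With $O(1)$ tile types, $C_m^c$ can be assembled in $O(\log m)$ stages and $O(1)$ bins at temperature~$1$, but every collision-free assembly needs $\Omega(m)$ stages.
\end{corollary}
\begin{proof}
Build one period from tile types of its own. Use it in place of a single tile in the $O(\log m)$-stage, $7$-bin construction of a $1\times m$ line \cite[Section~3]{DDF}. The lower bound is Theorem~\ref{thm:periodic}.
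\end{proof}

\subsection{Systems That Exploit Collisions}\label{sec:weak}

A weakly collision-free system may rely on a blocked path to stop its growth, so the spliced accretion above need not be possible in it. We count instead.

\begin{theorem}\label{thm:weak}
For every $m$ there is a $w$ such that, for all $c$ and $t$, every weakly collision-free system with $t$ tile types that assembles $C_{m,w}^c$ has at least $m/(t+1)^{O(c^d)}$ stages.
\end{theorem}
\begin{proof}
We may assume that $m$ is large. Name the tile types $1,\dots,t$. A \emph{move} is a small supertile together with the contents, tile or empty, of all cells adjacent to it. It is \emph{valid} for a bin if the supertile is producible there and binds to these neighbors with strength at least $\tau$. Choose $K=(t+1)^{O(c^d)}$, with $K\ge c+t+1$, so that there are at most $K$ moves and at most $2^K$ supertiles of diameter at most $2Lc$.

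Some bin produces a large supertile $M$ from two small ones. Follow a path of bins from there to the last bin, and record $M$ and the set of valid moves of each bin on the path. This record determines the target, as follows. In each bin, keep applying the first valid move, in a fixed order on moves and positions, that fits the current supertile and gives an allowed attachment. The process stops by \eqref{eq:embed}. Its result is terminal, since no large supertile can attach either. It is therefore an input of the next bin, and the last result has the target shape.

So at most $2^{K(s+1)}$ shapes can be assembled in at most $s$ stages. If $K(s+2)\le m$, this number is at most $2^{m-c-t-1}$. Summing over all $c,t\ge1$ accounts for at most half of the $2^m$ strings $w$. Any other string needs $3s\ge s+2>m/K$ for all $c$ and $t$.
\end{proof}

\subsection{Temperature $1$}\label{sec:temp1}

\begin{theorem}
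Every strictly collision-free temperature-$1$ system that assembles $C_m^c$ has $\Omega(m)$ stages, whatever its scale, tile set, and number of bins.
\end{theorem}
\begin{proof}
A producible supertile is a union of inputs of its bin. Take a spanning tree of the bonds among these inputs. At temperature~$1$, deleting a tree edge leaves two producible supertiles that can attach. By strictness, one of them is small. Direct each edge away from a small side, and let $Z$ be a sink. All branches at $Z$ are small, so the diameter of the whole exceeds that of $Z$ by at most $2Lc$. Each stage thus adds at most $2Lc$ to the largest diameter, which must reach $\Omega(mc)$.
\end{proof}

By Theorem~\ref{thm:slow}, this bound is tight at scale~$2$.

\section{Assembly of General Shapes}\label{sec:general}

\begin{theorem}\label{thm:upper}
There is a constant $\varepsilon>0$ such that, for every shape $S$ with $n$ cells and every $c$ divisible by $96$, the shape $S^c$ has a strictly collision-free temperature-$2$ assembly with $O(1)$ glues and tile types, $O(n)$ bins, and $O(c^d+n/2^{\varepsilon c^d})$ stages. At a larger constant temperature, the same bounds hold with full connectivity.
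\end{theorem}

We view $S^c$ as a tube and fill it from its far end, so that each part can travel through the portion that is still empty. Consecutive parts meet in interleaved combs. Their teeth compare $\Theta(c^d)$ bits, so $2^{\Theta(c^d)}$ parts can share a bin and still find their places. A thin \emph{wire} in each part prevents the parts from combining prematurely. The clearance needed for sliding is filled at the end with \emph{mortar}.

Write $c=48W$ with $W$ even. By Theorem~\ref{thm:slow}, we may assume $W\ge40$. A \emph{cubelet}, a \emph{voxel}, and a \emph{block} are grid-aligned cubes of side $8$, $24$, and $24W=c/2$, respectively.

\subsection{Locks and Keys}

By Lemma~\ref{lem:ham}, the blocks of $S^c$ form a path $Q_1,\dots,Q_N$, where $N=2^dn$ and $Q_N$ is extreme in direction $e_1$. Let $Q_{N+1}$ be the empty block beyond $Q_N$ in that direction. Give each block its own axes. The direction $+x$, called the \emph{front}, points to the next block. If the path turns in the block, $+y$ is the direction in which it enters; otherwise $y$ is any other axis. The remaining axis is $z$. When $d=2$, set $z=0$ throughout.

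Cut each block into three \emph{boxes}, in this order: the low-$y$ half of its back half, the high-$y$ half of its back half, and its front half. This gives boxes $X_1,\dots,X_J$ with $J=3N$. Consecutive boxes meet in a whole face of at least one of them, and for $d=3$ they have a common edge. Each box is entered through its $-x$ or $-y$ face and left through its $+x$ or $+y$ face.

The boundary voxels of a box form its \emph{shell}, and the others form its \emph{core}. Core voxels have coordinates $0\le x\le a$, $0\le y\le b$, and (for $d=3$) $0\le z\le W-3$. Here $a=W/2-3$, and $b$ is $W/2-3$ or $W-3$. Let $b_0$ be the largest integer at most $W/2-3$ with $b_0\equiv4$. All congruences for $y$ and $b_0$ are modulo $6$.

A \emph{site} is a core voxel with $2\le x\le a-2$, $y\equiv2$, $y<b_0$, and $x+z$ even. All boxes have the same $\kappa=\Theta(c^d)$ sites. An \emph{address} is a set of $\lfloor\kappa/2\rfloor$ sites. Number the addresses $0,\dots,\mu$, so that $\mu=2^{\Theta(c^d)}$, and give box $X_j$ address number $j\bmod(\mu+1)$. In its core define the \emph{lock} and the \emph{key}
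\begin{align*}
L_j&=\{x=0\}\cup\{y\equiv0,\ y<b_0,\ x\le a-2\}\cup\{(a-1,0,0)\}\cup\text{lock teeth},\\
K_j&=\{x=a\}\cup\{x\ge2,\ \text{and } y\equiv4\text{ or }y\ge b_0\}\cup\text{key teeth}.
\end{align*}
A site in the address carries a lock tooth, consisting of the site and the voxel below it in $y$. Every other site carries a key tooth, consisting of the site and the voxel above it. See Figure~\ref{fig}.

\begin{figure}[h]
\centering
\begin{minipage}{2.3in}
\begin{verbatim}
y=10   L . K K K K K K K
       L . K . . . K . K
       L . K . L . K . K
       L . . . L . . . K
y=6    L L L L L L L . K
       L . . . . . . . K
y=4    L . K K K K K K K
       L . . . K . . . K
y=2    L . L . K . L . K
       L . L . . . L . K
y=0    L L L L L L L L K
\end{verbatim}
\end{minipage}
\caption{The layer $z=0$ of a miniature core with $a=8$ and $b=b_0=10$. The key leaves by moving up one step and then to the right. The empty voxels form a winding corridor.}
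\label{fig}
\end{figure}

Join $K_j$ to $L_{j+1}$ by a \emph{link} of two shell voxels, crossing the common face of $X_j$ and $X_{j+1}$ at its center (rounded). Let the \emph{part} $P_j$ be $K_j\cup\text{link}\cup L_{j+1}$. The part $P_0$ is $L_1$ with one link voxel at the center of the back face of $X_1$. The part $P_J$ is $K_J$ with one link voxel at the center of the front face of $X_J$.

From the coordinates, each part is connected, and for $d=2$ it is a topological disk. The only faces shared by different parts are those between $(a-1,0,0)\in L_j$ and $(a,0,0)\in K_j$. Call this face \emph{joint} $j$. It lies between $P_{j-1}$ and $P_j$.

\begin{lemma}\label{lem:slide}
Each part $P_j$ can slide away from $P_0\cup\dots\cup P_{j-1}$.
\end{lemma}
\begin{proof}
Let $X_j$ lie in $Q_i$, and use its axes. The part $P_j$ lies in the prism $Q_i\cup Q_{i+1}$, at least one voxel from its lateral sides. Its $x$-extent is at most $W$ voxels, because the first box of $Q_{i+1}$ lies in the half next to $Q_i$. Move $P_j$ one voxel in direction $+y$, and then in direction $+x$ until it lies in $Q_{i+1}$.

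Inside the prism, the obstacles are $L_j$, the link entering $X_j$, and the parts in earlier boxes of $Q_i$. After the first step, the key $K_j$ has $x\ge2$. Except for its plate $x=a$, it occupies only rows with $y\equiv3,4,5$ or $y\ge b_0$. For $x\ge1$, the lock occupies only rows with $y\equiv0,1,2$ and $y<b_0$, and it ends before $x=a$. So the key clears the lock. It also moves away from the entering link and from the earlier boxes. The rest of $P_j$ is above all obstacles if $X_j$ is the first box of $Q_i$, and in front of all obstacles otherwise.

From $Q_{i+1}$, translate $P_j$ block by block to $Q_{N+1}$ and then along $e_1$. These blocks contain no earlier part.
\end{proof}

\subsection{Wires and Mortar}

A \emph{strand} is a path of face-adjacent cubes, either all cubelets or all voxels. Each cube has an \emph{exit} face. It points to the next cube of the strand, or, for the last cube, to a place specified below. We assign $P_0$ to \emph{phase} $0$ and the other parts to phase~$1$.

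\paragraph{Wires.}
For $1\le j<J$, we carve from $P_j$ a strand of cubelets, its \emph{wire}. The wire starts against joint $j$, off its center. It ends at the center of joint $j+1$ and exits into $P_{j+1}$. The rest of $P_j$ is its \emph{body}. The parts $P_0$ and $P_J$ are their own bodies. A \emph{support} of a wire cubelet is an adjacent cubelet of the body.

For $d=2$, the cubelets that touch the boundary of the disk $P_j$ form a cycle. Start at one end of joint $j$ and follow this cycle away from the joint. The interior cubelets are connected, and the rest of the cycle is attached to them. Only wire cubelets at convex corners of $P_j$ can lack a support, and the first cubelet has one.

For $d=3$, choose a simple path of voxels in $P_j$ between the two joints. Start at a cubelet in the middle of an edge of joint $j$. Step away from the joint to the center cubelet of a lateral face of the first voxel, choosing a face that the voxel path does not cross. Then step to the center of that voxel and follow the center line of the path. The cubelets along voxel edges keep the body connected, and every wire cubelet has a support.

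In both cases the body is connected, meets every voxel of $P_j$, and covers the center of joint~$j$.

\paragraph{Mortar.}
We divide the voxels outside the parts into strands, grouped into phases $2,3,\dots$. A \emph{support} of a mortar voxel is an adjacent voxel of an earlier phase.

\emph{Cores.} In each $z$-layer, the empty voxels of a core form a corridor. It runs from $x=a-1$ to $x=1$ through rows $1$--$3$, passing every tooth on its open side. It returns along row $5$, crosses row $6$ at $x=a-1$, and repeats. Finally it runs up the column $x=1$ to row $b$. Choose a simple path in this corridor from $(a-1,1,z)$ to $(1,b,z)$, exiting into the shell.

Every other empty voxel of the layer is within two steps of this path inside the corridor. Those at distance $2$ form phase~$2$, and those at distance $1$ form phase~$3$. Each is a strand by itself, exiting toward the path. The paths form phase~$4$. Every empty core voxel is adjacent to the lock or the key, so it has a support. (In a row $y\equiv2$, it is next to a site or to one of the two plates.)

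\emph{Shells, $d=2$.} The two link voxels cut each shell into two arcs, which we direct from the entering link to the leaving link. The arcs of consecutive boxes join on either side of the links. They form two strands, which exit into $Q_{N+1}$ and make up phase~$5$. Each of their voxels, except the corners of boxes, is supported by the core.

\emph{Shells, $d=3$.} Phase~$5$ consists of the interiors of the faces, divided into straight rows that exit into edge voxels. A row containing a link voxel becomes two strands pointing away from it. These voxels are supported by the core.

Next, choose in each box a path along its edges that visits all eight corners. Let it end at a corner shared with the next box, and let the next path begin there. This is possible because the next box shares two adjacent corners, one of each parity, and any two corners of opposite parity in a cube are joined by a Hamiltonian path. In $X_J$, end at a front corner. The interiors of the unused edges form phase~$6$, each exiting into a corner. The chosen paths join into a single strand that exits into $Q_{N+1}$, and this is phase~$7$. Edge voxels are supported by faces, and each corner is supported by an unused edge.

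We have arranged two properties.
\begin{itemize}
\item[(S1)] Each mortar strand exits into a voxel of a later phase or into $Q_{N+1}$.
\item[(S2)] In every strand, the first cube has a support, and no two consecutive cubes lack one.
\end{itemize}
Order everything by phase. Within phase~$1$, use the order body~$1$, wire~$1$, body~$2$, and so on. Within a mortar phase, go strand by strand. Order each strand from its first cube to its last.

\subsection{Pieces and Glues}

Split each strand cube, of side $q\in\{8,24\}$, into a \emph{plug} and a \emph{cap}, in that order. Use cell coordinates $0\le\xi_i<q$, with the exit face at $\xi_1=q-1$. If the cube has an earlier neighbor across a lateral face, put that face at $\xi_2=0$ and let the cap be
\[
\{\xi_1\ge q-2,\ \xi_2<q/2\}.
\]
Otherwise its only earlier neighbor is opposite the exit, and we add the slab $\{\xi_2<2\}$ to this cap. The plug is the rest of the cube.

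The cap touches the plug and an earlier neighbor, and it can slide out through the exit with the plug in place. The exit face is half plug and half cap. On each face toward an earlier neighbor, the cap covers at most a border strip of width $2$. Hence the plug touches every earlier neighbor, and it touches both the plug and the cap of the preceding cube of the strand.

The \emph{pieces} are the bodies, plugs, and caps. They partition $S^c$, and each is a doubled shape. Plugs and caps are called \emph{minor} pieces.

\paragraph{Bonds.}
A \emph{contact} is a unit face shared by two pieces. We choose some contacts to be \emph{bonds}. A bond is an \emph{out-bond} of the earlier piece, its \emph{giver}, and an \emph{in-bond} of the later piece, its \emph{receiver}.

At temperature~$2$, every piece other than $P_0$ gets two in-bonds of strength~$1$, as follows.
\begin{itemize}
\item Body $j\ge2$ receives from the last plug and the last cap of wire $j-1$. Body $1$ receives twice from $P_0$.
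\item A cap receives from its plug and from an earlier neighboring cube.
\item A plug that is not first in its strand receives from the preceding cap. It also receives from a support if it has one, and from the preceding plug otherwise.
\item The first plug of wire $j$ receives from body $j$ and from a piece of $P_{j-1}$. The first plug of a mortar strand receives twice from a support.
\end{itemize}
For full connectivity, make every contact a bond. Each piece has a bounded number of in-bonds, because those of a body lie in one joint. Let $\tau$ be this bound, and choose positive strengths so that the in-bonds of each piece other than $P_0$ sum to exactly $\tau$. In both versions:
\begin{itemize}
\item[(B)] No piece receives all of its in-bonds from a single piece of its own phase.
\end{itemize}

Give bodies \emph{rank} $0$. Give each minor piece rank one more than the least rank of its givers. By (S2), each phase raises the maximum rank by at most $3$, so all ranks are at most a constant~$D$.

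\paragraph{Glues.}
Let $R=240$. The glue of a bond whose giver has rank $r$ is its \emph{view}, which records:
\begin{itemize}
\item the direction of the bond from giver to receiver, and its position modulo $R$;
\item the partition into pieces within distance $(D+1-r)R$ of the bond, relative to the bond, together with all bonds in that range, their directions, and their strengths;
\item the phase and rank of each piece in that range, and for body $j$ the residue $j\bmod3$ and the axes of $X_j$ (arbitrary axes if $j=0$).
\end{itemize}
All other exposed faces of pieces are null. There are only $O(1)$ views, independently of $S$ and $c$.

Since glues record direction, an in-bond can match only an out-bond. No piece has an in-bond and an out-bond with the same view. For a minor piece, they differ in position modulo $R$. For body $j$, the in-bonds have a receiver marked $j\bmod 3$, while the out-bonds have a receiver that is minor or is marked $(j+1)\bmod 3$. So the glues of each piece are inert. We can therefore build each piece by Theorem~\ref{thm:slow}, using fresh internal glues and a Hamiltonian path that depends only on its shape.

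\subsection{Staging}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Build all pieces in parallel, in $O(c^d)$ stages. This takes $O(n)$ bins, since there are $J+1$ bodies and only $O(1)$ different minor supertiles. Each piece is inert, so it can be stored unchanged until it is needed.

The main supertile starts as $P_0$. In each of the next $\lceil J/\mu\rceil$ stages, mix it with the pieces of the next $\mu$ parts (or of all remaining parts). Then use one stage for each mortar phase, mixing in the pieces of that phase. The total is $O(c^d+n/2^{\varepsilon c^d})$ stages.

Fix one of these mixing stages. Call its newly added pieces \emph{loose}. Call a supertile \emph{closed} if it consists of the main supertile from the preceding stage and some pieces of this stage, all in their intended places, and contains the givers of each of its pieces. We show that only loose pieces and closed supertiles are producible.

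\emph{Two closed supertiles cannot attach.} They expose only out-bonds.

\emph{Two loose pieces cannot attach.} Suppose that an out-bond of a loose piece $U$ matches an in-bond $e$ of a loose piece $V$. Let $G$ be the intended giver of $e$. The view shows that $G$ has the same phase as $U$ and $V$, and that $U$ coincides with $G$ within distance $R$ of $e$.

All matching faces between $U$ and $V$ lie in this range. This is clear if either piece is minor. If both are bodies, their residues modulo $3$ prevent $U$ from also receiving from $V$, so the matching faces lie in the joint of $V$. Thus the matching faces are among the in-bonds that $V$ receives from $G$. By (B), their total strength is less than $\tau$.

\emph{A loose piece $V$ attaches to a closed supertile $M$ only as intended.} Since $M$ exposes only out-bonds, all in-bonds of $V$ must be matched. Choose one, $e$, whose giver has least rank. It matches an exposed out-bond of $M$, whose intended receiver $Z$ is absent from $M$. The view of $e$ shows that $Z$ has the phase and rank of $V$, and in-bonds on the same faces. So all givers of $Z$ are in $M$, and the in-bonds of $V$ and $Z$ carry the same glues.

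If $V$ is minor, the view of $e$ has radius $R$ greater than the views of the out-bonds of $V$. It therefore determines the shape of $V$ and all of these out-bonds. Hence $V$ is a copy of $Z$, in the place of $Z$. Moreover, $Z$ belongs to this stage. For mortar this follows from its phase. For a wire piece, it follows because the body of its part is already in $M$.

If $V$ is body $j'$, then $Z$ is some body $j$. The view fixes the axes and the position of the joint, so the key of $V$ lies in the core of $X_j$, in the position of $K_j$. The givers of $Z$ are present, so all of $P_{j-1}$ is present, including $L_j$. Since $P_{j-1}$ is present and $Z$ is absent, $|j-j'|\le\mu$. If $j\ne j'$, their addresses differ, and some site lies in the address of $j$ but not in that of $j'$. That site is occupied by a tooth of $L_j$ and by a tooth of $K_{j'}$. The body $V$ meets every voxel of $K_{j'}$, so it overlaps $M$. Hence $j=j'$.

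In both cases the result is closed. Conversely, the earliest piece of this stage that is missing from a closed supertile can attach to it. So every loose piece can attach somewhere, and the unique terminal supertile contains all pieces of the stage. After the last stage it has shape $S^c$. It is fully connected if all contacts are bonds.

\emph{Every attachment is sliding.} When body $j$ attaches, $M$ lies in $P_0\cup\dots\cup P_{j-1}$, and Lemma~\ref{lem:slide} applies. When a plug or cap attaches, all later cubes of its strand are empty, because each cap receives from its plug and each plug receives from the preceding cap. The piece leaves through its exit and slides along these cubes.

At the end of wire $j$, the piece enters the space of $P_{j+1}$. This part and all later ones are still absent, so the piece can follow the motion of $P_{j+1}$ from Lemma~\ref{lem:slide}. At the end of a mortar strand, by (S1), it enters an empty strand of a later phase and continues in the same way. Eventually it reaches $Q_{N+1}$ and leaves along $e_1$.
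\end{proof}

\begin{corollary}\label{cor:main}
Let $d\in\{2,3\}$, and allow a sufficiently large constant number of tile types. The following hold for each of the three grades of collision-freeness.
\begin{enumerate}
\item There is a constant $\delta>0$ such that, for $c$ divisible by $96$ with $c^d\le\delta\log n$, the worst-case number of stages for shapes with at most $n$ cells at scale $c$ is $n/2^{\Theta(c^d)}$.
\item Every such shape can be assembled in $O(\log n)$ stages at scale $O((\log n)^{1/d})$. For some shapes, even $n^{0.99}$ stages require scale $\Omega((\log n)^{1/d})$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:weak} and~\ref{thm:upper}. For the upper bound in the second item, take the least multiple $c$ of $96$ with $\varepsilon c^d\ge\log_2 n$.
\end{proof}

\section{Future Directions}

Our fully connected construction uses a large constant temperature. Can the same trade-off be achieved with full connectivity at temperature $2$ or $3$? At temperature~$1$ we have settled only the strict model, and the two weaker grades may allow faster assembly.

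We have not determined the best number of stages above the threshold scale. Our $O(\log n)$ stages are spent building the bodies one tile at a time, which may be avoidable. It would also be interesting to reduce the number of bins toward the information-theoretic limit, perhaps by the crazy mixing of \cite{DDF}.

Finally, the lower bounds come from shapes that are interlocked everywhere, while monotone polyominoes need no scaling at all. Is there a geometric parameter of a shape that predicts how many collision-free stages it needs at constant scale?

\end{document}
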